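# A short proof of the functional central limit theorem for subgraph counting processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owada proved a functional central limit theorem for the number of induced copies of a connected graph in a Poisson geometric graph outside an expanding ball, viewed as a process in the connection radius. We give one short proof for both classes of tails and all three density regimes. The main observation is that a centred Poisson U-statistic whose kernel increases with time satisfies Doob's maximal inequality. Tightness then follows from the convergence of moments at fixed times.

## 1. The theorem

Fix $d\ge1$, $k\ge2$ and a connected graph $\Gamma$ on $k$ vertices. For $x\in(\mathbb R^d)^k$ and $t\ge0$, let $G(x,t)$ be the graph on $\{1,\dots,k\}$ that joins $i\ne j$ when $|x_i-x_j|\le t$. Put $h_t(x)=\mathbf 1\{G(x,t)\cong\Gamma\}$.

Let $f$ be a spherically symmetric probability density on $\mathbb R^d$, and write $f(r)$ for its value at radius $r$. Let $R_n\to\infty$, and let $\eta_n$ be a Poisson process with intensity
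$$\mu_n(dx)=nf(x)\mathbf 1\{|x|\ge R_n\}\,dx .$$
The *subgraph counting process* is
$$G_n(t)=\sum_{\mathcal Y\subset\eta_n,\ |\mathcal Y|=k}h_t(\mathcal Y),\qquad t\ge0 .$$

As in [1], we assume one of two tail conditions.

**(RV)** For some $\alpha>d$ and all $u>0$, $f(ru)/f(r)\to u^{-\alpha}$ as $r\to\infty$. In this case put $a_n=R_n$ and $c=\infty$.

**(EXP)** $f(r)=L(r)e^{-\psi(r)}$, where:

- $\psi$ is $C^2$, with $\psi'>0$ and $\psi(r)\to\infty$;
- $a=1/\psi'$ satisfies $a'(r)\to0$ and $a(r)\to c\in(0,\infty]$;
- $L(r+a(r)u)/L(r)\to1$ uniformly for bounded $u$;
- for some $C\ge1$ and $\gamma\ge0$, $L(ru)/L(r)\le Cu^\gamma$ for all $u\ge1$ and all large $r$.

In this case put $a_n=a(R_n)$.

In both cases $a_n\to c$, and we read $1/\infty$ as $0$. Define
$$\lambda_n=nf(R_n),\qquad v_n=a_nR_n^{d-1}.$$
These are the intensity at the boundary of the ball and the effective volume outside it.

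Let $s_{d-1}$ be the surface area of the unit sphere in $\mathbb R^d$, with $s_0=2$, and let $e_1=(1,0,\dots,0)$. For $p\ge2$ and $y\in(\mathbb R^d)^{p-1}$, put $w_p(y)=s_{d-1}/(\alpha p-d)$ under (RV). Under (EXP), put
$$w_p(y)=s_{d-1}\int_0^\infty e^{-\rho}\prod_{i=1}^{p-1}\Big(e^{-\rho-\langle e_1,y_i\rangle/c}\,\mathbf 1\{\rho+\langle e_1,y_i\rangle/c\ge0\}\Big)\,d\rho .$$
In both cases $w_p$ is bounded. For a function $H$ of $p$ points, write
$$\Lambda(H)=\int_{(\mathbb R^d)^{p-1}}H(0,y)\,w_p(y)\,dy .$$
For functions $g,g'$ of $k$ points and $1\le\ell\le k$, define a function of $2k-\ell$ points by
$$(g\otimes_\ell g')(x,z,z')=g(x,z)\,g'(x,z'),\qquad x\in(\mathbb R^d)^\ell,\quad z,z'\in(\mathbb R^d)^{k-\ell}.$$
Finally, set
$$K_\ell(t,s)=\frac{\Lambda(h_t\otimes_\ell h_s)}{\ell!\,((k-\ell)!)^2}.$$

**Theorem** (Owada [1, Theorems 4.3 and 5.3]). *Assume (RV) or (EXP), and $v_n\lambda_n^k\to\infty$. In each regime below, the process*
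$$X_n(t)=\tau_n^{-1/2}\big(G_n(t)-\mathbb EG_n(t)\big)$$
*converges weakly in $D[0,\infty)$, with the $J_1$ topology, to a continuous centred Gaussian process with covariance $K$.*

| Regime | $\tau_n$ | $K$ |
|---|---|---|
| (i) $\lambda_n\to0$ | $v_n\lambda_n^k$ | $K_k$ |
| (ii) $\lambda_n\to\xi\in(0,\infty)$ | $v_n$ | $\sum_{\ell=1}^k\xi^{2k-\ell}K_\ell$ |
| (iii) $\lambda_n\to\infty$ | $v_n\lambda_n^{2k-1}$ | $K_1$ |

In [1], $K_\ell$ is called $L_\ell$ under (RV) and $M_\ell$ under (EXP). The limits there are written using independent Gaussian processes $V_\ell$, respectively $W_\ell$, with these covariances.

The arXiv text of [1] prints the limit in (ii) as $\sum_\ell\xi^{2k-\ell}V_\ell$, and likewise for $W_\ell$. This is a misprint: the coefficients should be $\xi^{k-\ell/2}$. The covariance computed in [1, Propositions 7.2 and 7.5] is the one in the table.

## 2. Previous work and what is new

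**Previous proofs.** The only proof of this theorem that I know is Owada's. It has three parts.

1. Covariances are computed separately for the two tail classes.
2. Finite-dimensional convergence uses truncation to annuli, a dependency graph of unit cubes, Stein's method, and separate moment bounds for the different regimes.
3. Tightness uses the estimate
$$\mathbb E\big[(X_n^\pm(t)-X_n^\pm(s))^2(X_n^\pm(s)-X_n^\pm(r))^2\big]\le C(t-r)^2$$
for the centred monotone parts $X_n^\pm$ of the count, uniformly in $n$ and $r\le s\le t\le T$. This requires a case analysis of the overlaps of four $k$-sets and a geometric lemma about thin shells.

Thomas and Owada [2] follow the same scheme for the Euler characteristic. Later functional limit theorems for related Poisson models [3, 4, 5, 6] organise the tightness calculation through cumulants. In [4], this is combined with a monotone decomposition and Davydov's tightness criterion. These methods still require quantitative bounds on increments over short intervals, uniform in $n$, followed by a chaining theorem.

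**What is new.** The proof below needs neither such a bound nor chaining. The centred monotone parts of $G_n$ satisfy Doob's inequality, so their oscillation on an interval is controlled by the single increment across that interval. We may therefore let $n\to\infty$ with the interval fixed, and the moments we need are already supplied by the finite-dimensional limit theorem.

In addition, one integral limit (Lemma 3) gives the covariances and controls all higher cumulants, for both tail classes. This removes the truncation, the dependency graph and Stein's method.

**Credit.** Doob's inequality for positively dependent increments, and its use for tightness, are due to Newman and Wright [7, 8]. Lemma 1 is their argument, which I have not seen applied to subgraph counting processes. Inequality (2) is a special case of the Harris–FKG inequality [9, Chapter 20]. Lemma 2 and its use for central limit theorems are known [10, 11]. The splitting $h_t=h_t^+-h_t^-$ and the change of variables in Lemma 3 come from [1]. Everything we need from these sources is proved below.

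**Standard facts used.** Besides the method of moments and the Cramér–Wold device, we use three textbook facts.

**(A) Mecke's formula** [9, Theorem 4.4]. Let $\eta$ be a Poisson process with finite diffuse intensity $\mu$. For nonnegative or bounded measurable $\Phi$,
$$\mathbb E\sum_{x\in\eta^p_{\ne}}\Phi(x,\eta)=\int\mathbb E\,\Phi(x,\eta\cup\{x_1,\dots,x_p\})\,\mu^p(dx),$$
where $\eta^p_{\neq}$ is the set of $p$-tuples of distinct points of $\eta$.

**(B) Uniform convergence and Potter's bound** [12, Theorems 1.5.2 and 1.5.6]. The convergence in (RV) is uniform on compact subsets of $(0,\infty)$. For each $\beta<\alpha$, we have $f(ru)/f(r)\le2u^{-\beta}$ for all $u\ge1$ and all large $r$.

**(C) The modulus-of-continuity criterion** [13, Section VI.3, in particular Proposition 3.26]. Write
$$\omega_T(X,\delta)=\sup\{|X(t)-X(s)|:\ s,t\in[0,T],\ |t-s|\le\delta\}.$$
Suppose càdlàg processes $X_n$ with $X_n(0)=0$ have convergent finite-dimensional distributions, and
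$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\mathbb P\big(\omega_T(X_n,\delta)>\varepsilon\big)=0\qquad\text{for all }T,\varepsilon>0.\tag{1}$$
Then $X_n$ converges weakly in $D[0,\infty)$ to a continuous process with the limiting finite-dimensional distributions.

## 3. Two facts about Poisson U-statistics

Let $\eta$ be a Poisson process on $\mathbb R^d$ with finite diffuse intensity $\mu$. A *kernel* is a bounded, measurable, symmetric function $g$ of $k$ points. Put
$$U(g)=\frac1{k!}\sum_{x\in\eta^k_{\ne}}g(x),\qquad \bar U(g)=U(g)-\mathbb EU(g).$$
All moments are finite, since $|U(g)|\le\|g\|_\infty|\eta|^k$.

Let $g\ge0$. Let $\varphi(\eta)\ge0$ be square integrable and *increasing*, meaning that adding points cannot decrease it. By (A),
$$\mathbb E\big[\bar U(g)\varphi(\eta)\big]=\frac1{k!}\int g(x)\,\mathbb E\big[\varphi(\eta\cup\{x_1,\dots,x_k\})-\varphi(\eta)\big]\,\mu^k(dx)\ \ge\ 0.\tag{2}$$
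For decreasing $\varphi$, the inequality is reversed.

**Lemma 1 (Doob's inequality).** *Let $(g_t)_{t\ge0}$ be kernels such that $t\mapsto g_t(x)$ is nondecreasing and right-continuous for every $x$. Put $Y(t)=\bar U(g_t)$. Then, for $s<t$ and $\varepsilon>0$,*
$$\mathbb P\Big(\sup_{s\le u\le t}|Y(u)-Y(s)|>\varepsilon\Big)\le 2\varepsilon^{-4}\,\mathbb E\big[(Y(t)-Y(s))^4\big].$$

*Proof.* Take a grid $s=t_0<\dots<t_m=t$, fix a sign, and put
$$S_j=\pm\big(Y(t_j)-Y(s)\big),\qquad A_j=\Big\{\max_{i\le j}S_i>\varepsilon\Big\}.$$
Each $Y(t_i)-Y(s)$ is an increasing function of $\eta$, because $g_{t_i}-g_s\ge0$. So $\mathbf 1_{A_j}$ is increasing for the sign $+$ and decreasing for the sign $-$. In either case, (2) with $g=g_{t_{j+1}}-g_{t_j}$ gives
$$\mathbb E\big[(S_{j+1}-S_j)\mathbf 1_{A_j}\big]\ge0 .$$
On $A_m$, let $\nu$ be the first index with $S_\nu>\varepsilon$. Then
$$\sum_{j=0}^{m-1}(S_{j+1}-S_j)\mathbf 1_{A_j}=(S_m-S_\nu)\mathbf 1_{A_m}\le(S_m-\varepsilon)\mathbf 1_{A_m}.$$
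Taking expectations and using Hölder's inequality,
$$\varepsilon\,\mathbb P(A_m)\le\mathbb E[S_m\mathbf 1_{A_m}]\le(\mathbb ES_m^4)^{1/4}\,\mathbb P(A_m)^{3/4}.$$
Hence $\mathbb P(A_m)\le\varepsilon^{-4}\mathbb ES_m^4$. Add the bounds for the two signs, and let the grid run through the dyadic partitions of $[s,t]$. Since $Y$ is right-continuous, the maximum over the grid increases to the supremum. ∎

A *diagram* with $m$ rows is a partition $\sigma$ of the array $\{1,\dots,m\}\times\{1,\dots,k\}$ in which no block contains two entries of the same row. It is *connected* if the rows form a connected graph when two rows are joined whenever some block meets both.

Let $|\sigma|$ be the number of blocks, and let $\sigma(i,j)$ be the block containing $(i,j)$. Assign one variable to each block and put
$$g_\sigma(x)=\prod_{i=1}^m g\big(x_{\sigma(i,1)},\dots,x_{\sigma(i,k)}\big).$$
The rows of a connected diagram can be ordered so that each row after the first shares a block with an earlier one. Connected diagrams therefore satisfy
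$$k\le|\sigma|\le m(k-1)+1.\tag{3}$$

**Lemma 2 (cumulants).** *The $m$-th cumulant of $U(g)$ is*
$$\kappa_m\big(U(g)\big)=\frac1{(k!)^m}\sum_{\sigma}\int g_\sigma\,d\mu^{|\sigma|},\tag{4}$$
*where the sum is over connected diagrams with $m$ rows. In particular,*
$$\operatorname{Var}U(g)=\sum_{\ell=1}^k\frac1{\ell!\,((k-\ell)!)^2}\int g\otimes_\ell g\;d\mu^{2k-\ell}.\tag{5}$$

*Proof.* Call the right side of (4) $J_m$. Expand $U(g)^m$ and sort the terms according to which of the $mk$ points coincide. By (A), $\mathbb E[U(g)^m]$ is the same expression as $J_m$, but summed over all diagrams.

A diagram amounts to a partition $\pi$ of the rows together with a connected diagram on each class of $\pi$. Its integral factorises over these classes. Hence
$$\mathbb E[U(g)^m]=\sum_\pi\prod_{B\in\pi}J_{|B|}\qquad(m\ge1).$$
These are the moment–cumulant relations, which determine the cumulants recursively. This proves (4).

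For $m=2$, a connected diagram matches $\ell\ge1$ entries of the first row with $\ell$ entries of the second. There are $\binom k\ell^2\ell!$ such matchings, and by symmetry each contributes $\int g\otimes_\ell g\,d\mu^{2k-\ell}$. This proves (5). ∎

## 4. One integral

Call a function of $p$ points *local* if it is bounded and measurable, is unchanged when one isometry of $\mathbb R^d$ is applied to all its arguments, and vanishes when their diameter exceeds some constant.

**Lemma 3.** *Under (RV) or (EXP), every local function $H$ of $p\ge2$ points satisfies*
$$\frac1{v_n\lambda_n^p}\int H\,d\mu_n^p\longrightarrow\Lambda(H).$$

*Proof.* For $\rho\ge0$ put
$$q_n(\rho)=\frac{f(R_n+a_n\rho)}{f(R_n)},\qquad q(\rho)=\begin{cases}(1+\rho)^{-\alpha}&\text{under (RV)},\\ e^{-\rho}&\text{under (EXP)}.\end{cases}$$
For $\rho<0$ put $q_n(\rho)=q(\rho)=0$. We claim that, for some $\beta>d$ and $C'<\infty$,
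$$q_n\to q\ \text{ uniformly on bounded sets},\qquad q_n(\rho)\le C'(1+\rho)^{-\beta}\quad(\rho\ge0,\ n\text{ large}).\tag{6}$$

Under (RV), this is (B). Under (EXP), let $\delta_n=\sup_{r\ge R_n}|a'(r)|$, which tends to $0$. For $\rho,u\ge0$,
$$q_n(\rho)=\frac{L(R_n+a_n\rho)}{L(R_n)}\exp\Big(-\int_0^\rho\frac{a_n\,du}{a(R_n+a_nu)}\Big),\qquad\Big|\frac{a(R_n+a_nu)}{a_n}-1\Big|\le\delta_nu,$$
the inequality coming from the mean value theorem. This gives the convergence in (6). Also, $a'\to0$ implies $a_n/R_n\to0$. So for large $n$ we have $a_n\le R_n$ and $\delta_n\le\delta:=1/(\gamma+d+1)$, whence
$$q_n(\rho)\le C(1+\rho)^\gamma(1+\delta\rho)^{-1/\delta}\le C'(1+\rho)^{-d-1}.$$
This proves (6).

The density of $\mu_n$ is $\lambda_nq_n((|x|-R_n)/a_n)$. Write the $p$ points as $x,x+y_1,\dots,x+y_{p-1}$. By isometry invariance, the integral over $y$ depends on $x$ only through $|x|$. Polar coordinates with $|x|=R_n+a_n\rho$ give
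$$\frac1{v_n\lambda_n^p}\int H\,d\mu_n^p=s_{d-1}\int_0^\infty\!\!\int H(0,y)\Big(1+\frac{a_n\rho}{R_n}\Big)^{d-1}q_n(\rho)\prod_{i=1}^{p-1}q_n(\rho_{n,i})\,dy\,d\rho,$$
where
$$\rho_{n,i}=\frac{|(R_n+a_n\rho)e_1+y_i|-R_n}{a_n}\longrightarrow\rho+\frac{\langle e_1,y_i\rangle}c .$$
Here we used that $|re_1+y_i|-r\to\langle e_1,y_i\rangle$ as $r\to\infty$.

For almost every $(\rho,y)$, these limits avoid $0$, the only discontinuity of $q$. Thus $q_n(\rho_{n,i})\to q(\rho+\langle e_1,y_i\rangle/c)$ almost everywhere. By (6), the integrand is dominated by a constant multiple of the integrable function $|H(0,y)|(1+\rho)^{d-1-\beta}$. We may therefore pass to the limit.

Under (RV), the limiting $\rho$-integral is $\int_0^\infty(1+\rho)^{d-1-\alpha p}\,d\rho=1/(\alpha p-d)$. Under (EXP), $a_n/R_n\to0$, so it is the integral in the definition of $w_p$. In both cases the limit is $\Lambda(H)$. ∎

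## 5. Proof of the theorem

Take $\eta=\eta_n$ in Section 3 and put $Z_n(g)=\tau_n^{-1/2}\bar U(g)$, so that $X_n(t)=Z_n(h_t)$. The kernel $h_t$ is local because $\Gamma$ is connected.

### Step 1: fixed times

Let $g$ be any local kernel. Then $g_\sigma$ is local for every connected diagram $\sigma$, so Lemma 3 applies to every integral in (4) and (5).

The limit $b_\ell=\lim_n v_n\lambda_n^{2k-\ell}/\tau_n$ equals $\mathbf 1\{\ell=k\}$ in regime (i), $\xi^{2k-\ell}$ in regime (ii), and $\mathbf 1\{\ell=1\}$ in regime (iii). Thus $K=\sum_\ell b_\ell K_\ell$, and (5) gives
$$\operatorname{Var}Z_n(g)\longrightarrow Q(g):=\sum_{\ell=1}^k\frac{b_\ell\,\Lambda(g\otimes_\ell g)}{\ell!\,((k-\ell)!)^2}.$$

For $m\ge3$, (3) and (4) give
$$\kappa_m\big(Z_n(g)\big)=O\Big(\tau_n^{-m/2}\,v_n\max\big\{\lambda_n^k,\lambda_n^{m(k-1)+1}\big\}\Big)=\begin{cases}O\big((v_n\lambda_n^k)^{1-m/2}\big)&\text{in (i) and (ii)},\\[2pt] O\big((v_n\lambda_n)^{1-m/2}\big)&\text{in (iii)}.\end{cases}$$
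The first bound tends to $0$ by hypothesis. The second does too, since $\lambda_n\to\infty$ in (iii) and $\liminf v_n\ge c>0$. By the method of moments,
$$Z_n(g)\to N\big(0,Q(g)\big)\quad\text{in distribution, with convergence of all moments.}\tag{7}$$
This includes the case $Q(g)=0$.

For $g=\sum_i\theta_ih_{t_i}$, we have $Z_n(g)=\sum_i\theta_iX_n(t_i)$ and $Q(g)=\sum_{i,j}\theta_i\theta_jK(t_i,t_j)$. By Cramér–Wold, the finite-dimensional distributions of $X_n$ converge to the centred Gaussian ones with covariance $K$.

### Step 2: tightness

Let $h_t^-(x)$ be the indicator that $G(x,t)$ is connected and has more edges than $\Gamma$. Put $h_t^+=h_t+h_t^-$. Both are local kernels with values in $\{0,1\}$, and both are right-continuous in $t$. Both are nondecreasing in $t$: as $t$ grows, a connected graph $G(x,t)$ either stays the same or becomes a connected graph with more edges.

Thus $X_n(t)=Z_n(h_t^+)-Z_n(h_t^-)$ is càdlàg, and $X_n(0)=0$. By (C) and the triangle inequality, it remains to prove (1) for
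$$Y_n(t)=Z_n(g_t),\qquad\text{where $(g_t)$ is either $(h_t^+)$ or $(h_t^-)$.}$$

Put $F(t)=Q(g_t)$. For fixed $t$, the map $u\mapsto g_u(x)$ is constant near $t$ unless two of the points are at distance exactly $t$. That happens only on a null set, so $F$ is continuous by dominated convergence.

For $s<t$, inequality (2) with $g=g_t-g_s$ and $\varphi=U(g_s)$ shows that $Y_n(t)-Y_n(s)$ and $Y_n(s)$ have nonnegative covariance. Hence
$$\operatorname{Var}\big(Y_n(t)-Y_n(s)\big)\le\operatorname{Var}Y_n(t)-\operatorname{Var}Y_n(s).$$
In the limit, $0\le Q(g_t-g_s)\le F(t)-F(s)$. By (7),
$$\lim_n\mathbb E\big[(Y_n(t)-Y_n(s))^4\big]=3\,Q(g_t-g_s)^2\le3\big(F(t)-F(s)\big)^2.\tag{8}$$

Fix $T,\varepsilon>0$ and an integer $N\ge1$, and let $t_i=iT/N$. Two points of $[0,T]$ at distance at most $T/N$ lie in the same grid interval or in adjacent ones. Therefore
$$\omega_T(Y_n,T/N)\le3\max_{0\le i<N}\ \sup_{t_i\le u\le t_{i+1}}|Y_n(u)-Y_n(t_i)| .$$
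Apply Lemma 1 to the kernels $\tau_n^{-1/2}g_t$ on each of the $N$ intervals, and then use (8):
$$\limsup_n\mathbb P\big(\omega_T(Y_n,T/N)>3\varepsilon\big)\le\frac6{\varepsilon^4}\sum_{i=0}^{N-1}\big(F(t_{i+1})-F(t_i)\big)^2\le\frac{6}{\varepsilon^4}\,F(T)\,\omega_T(F,T/N).$$
The right side tends to $0$ as $N\to\infty$, because $F$ is uniformly continuous on $[0,T]$. This proves (1), and with it the theorem. ∎
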